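\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newcommand*{\nrm}[1]{\lVert{#1}\rVert}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\ec}{\mathbf{e(c)}}
\newcommand{\co}{\mathbf{c}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Acrit}{A_{\normalfont\text{crit}}}
\DeclareMathOperator{\Elev}{Elev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Vanishing mutations and two-root forests]{On evolution models with vanishing mutations: a short proof through two-root forests}
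\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bena\"im, Bravo and Faure on the occupation measure of evolution models with vanishing mutations. The Poisson equation is solved by a sum over forests with two roots, and one exchange of edges bounds this sum in terms of the energy barrier. A second moment computation then concludes. No spectral gap, functional inequality or martingale limit theorem is needed. The argument also doubles the admissible range of decay exponents and yields a convergence rate that is at least as fast and has no logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}
In the models of equilibrium selection of \cite{KMR93,You93,Ell00}, a population follows an adjustment rule that is perturbed by rare mutations. Each mutation level $\ve>0$ gives an irreducible Markov chain, and the selected states are those charged by the limit $\pi^*$ of its invariant distribution as $\ve\to0$. If agents make fewer mistakes as they learn, then time and $\ve$ move together, and it is no longer clear that $\pi^*$ describes the long run. Conditions under which it does so in distribution can be found in \cite{Pak08}.

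Bena\"im, Bravo and Faure \cite{BBF26} address the question along a single trajectory. Suppose that the mutation level at time $n$ is of order $n^{-A}$, and let $\ec$ be the energy barrier of the model. Their main theorem states that, when $2A\ec<1$, the occupation measure converges almost surely to $\pi^*$, with an explicit polynomial rate in $L^1$.

\subsection{Our Contributions}
We prove this theorem from first principles. The starting point is a known formula \cite{CA02,KMN24}, which we reprove, that solves the Poisson equation by a sum of positive terms indexed by forests with two roots. Our main observation is that such a forest, an optimal tree and one well-chosen edge can be reassembled into two trees. This bounds each term of the sum directly from the definition of $\ec$, and replaces all the spectral analysis in \cite{BBF26}. Since the terms are positive, the same bound controls the variation of the solution in time.

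The shorter argument also gives more. Theorem~\ref{thm:main} only requires $A\ec<1$, which cannot be relaxed to $A\ec\leq1$. Its rate holds in $L^2$, has no logarithmic factors, and has $(1-A\ec)/2$ in place of the exponent $1/2-A\ec$ of \cite{BBF26}.

\subsection{Organization of the paper}
Section~\ref{sec:models} recalls the setting and states the result. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:related} describes earlier work and the origin of our tools. The whole proof is in Section~\ref{sec:proof}, which depends only on the definitions of Section~\ref{sec:models}. The Appendix contains a computation for one of the examples.

\section{Model and main result}\label{sec:models}
The setting is that of \cite{BBF26}. We fix a finite set $\mS$ with at least two states, the case of one state being trivial. An \emph{edge} is an ordered pair of states.

\subsection{Homogeneous models of evolution}
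A cost function $\co:\mS\times\mS\to[0,+\infty]$ is \emph{admissible} if every state can be reached from every other along edges of finite cost.

\begin{definition}
A \emph{model of evolution} with admissible cost $\co$ is a family $(P_\ve)_{\ve\in(0,1]}$ of Markov kernels on $\mS$ such that $P_\ve(x,y)=0$ when $\co(x,y)=+\infty$, and otherwise
\begin{equation}\label{eq:Pe}
P_\ve(x,y)=k(x,y)\,\ve^{\co(x,y)}\,(1+h_{x,y}(\ve))>0,
\end{equation}
where $k(x,y)>0$ and $h_{x,y}$ is a Lipschitz function on $[0,1]$ that vanishes at $0$.
\end{definition}

We write $\pi_\ve$ for the invariant distribution of the irreducible kernel $P_\ve$, and $\pi^*:=\lim_{\ve\to0}\pi_\ve$. The existence of this limit is part of Proposition~\ref{prop:estimates}.

\subsection{Inhomogeneous models of evolution}
Given a \emph{mutation rate} $(\ve_n)_{n\geq1}$ in $(0,1]$ tending to zero, the \emph{inhomogeneous model} is the Markov chain started from some $X_1=x_1$ with
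\[
\PP(X_{n+1}=y\mid X_1,\ldots,X_n)=P_{\ve_n}(X_n,y).
\]
Its \emph{occupation measure} is $v_n:=\frac1n\sum_{i=1}^n\delta_{X_i}$, where $\delta_x\in\RR^\mS$ is the unit mass at $x$.

\subsection{Energy barrier and tree-optimality gap}
A \emph{forest} is a set $g$ of edges with no directed cycle (in particular, no loop) and at most one edge leaving each state. Its \emph{roots} are the states with no outgoing edge. Following the edges of $g$ from a state $x$ leads to a root, denoted by $r_g(x)$. The \emph{basin} of a root is the set of states that lead to it. A forest whose only root is $x$ is an \emph{$x$-tree}.

The cost of a set of edges is $\co(g):=\sum_{e\in g}\co(e)$. Let $\mG$ be the set of trees of finite cost, and $\mF$ the set of forests of finite cost with exactly two roots. By admissibility, $\mG$ contains an $x$-tree for each $x$. Set
\[
\co_0:=\min_{g\in\mG}\co(g),\qquad
V(x):=\min\{\co(g): g\text{ is an $x$-tree}\}-\co_0,
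\]
and
\[
W(x,y):=\min\{V(x)+\co(x,y),\,V(y)+\co(y,x)\},\qquad
\Elev(x,y):=\min_{\gamma}\max_{e\in\gamma}W(e),
\]
where $\gamma$ runs over the paths from $x$ to $y$.

\begin{definition}
The \emph{energy barrier} and the \emph{tree-optimality gap} of $\co$ are
\begin{align*}
\ec&:=\max_{x,y\in\mS}\{\Elev(x,y)-V(x)-V(y)\},\\
\theta&:=\min\{\co(g)-\co_0: g\in\mG,\ \co(g)>\co_0\},
\end{align*}
with $\min\emptyset=+\infty$. We abbreviate $\vartheta:=\min\{\theta,1\}>0$.
\end{definition}
The barrier is finite by admissibility, and it is nonnegative (see Remark~\ref{rem:nonneg}).

\subsection*{Additional notation}
We equip $\RR^\mS$ with the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and norm $\nrm{\cdot}$. Any other norm would only change the constants. For $u:\mS\to\RR^\mS$ and a kernel $P$, we put $Pu(x):=\sum_yP(x,y)u(y)$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are deterministic and depend only on the model and the mutation rate.

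\subsection{Main result}
\begin{definition}
For $A>0$, a mutation rate is \emph{$A$-vanishing} if $\ve_n\to0$, $\ve_n=\Omega(n^{-A})$ and $|\ve_{n+1}-\ve_n|=O(n^{-1-A})$.
\end{definition}
Since $\ve_n\leq\sum_{i\geq n}|\ve_{i+1}-\ve_i|$, such a sequence satisfies
\begin{equation}\label{eq:schedule}
\ve_n=O(n^{-A}),\qquad 1/\ve_n=O(n^{A}),\qquad \ve_{n+1}/\ve_n=1+O(1/n).
\end{equation}

\begin{theorem}\label{thm:main}
Consider an inhomogeneous model of evolution whose mutation rate is $A$-vanishing, and assume that $A\ec<1$. Then
\begin{itemize}\setlength\itemsep{0.5em}
\item[$(a)$] $v_n\to\pi^*$ almost surely;
\item[$(b)$] $\big(\EE\nrm{v_n-\pi^*}^2\big)^{1/2}=O(n^{-\mu})$, where $\mu:=\min\Big\{A\vartheta,\ \dfrac{1-A\ec}{2}\Big\}$.
\end{itemize}
\end{theorem}

In particular, we recover \cite[Theorem~1]{BBF26}, which is the next statement with extra polylogarithmic factors in the bounds.

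\begin{corollary}
If the mutation rate is $A$-vanishing and $2A\ec<1$, then $v_n\to\pi^*$ almost surely and, with $\Acrit:=\frac{1}{2(\ec+\vartheta)}$,
\[
\EE\nrm{v_n-\pi^*}=
\begin{cases}
O\big(n^{-A\vartheta}\big)&\text{if } A\leq\Acrit,\\[0.1cm]
O\big(n^{-(1/2-A\ec)}\big)&\text{if } A>\Acrit.
\end{cases}
\]
\end{corollary}
\begin{proof}
In both cases the claimed exponent is $\min\{A\vartheta,\,1/2-A\ec\}$, which is at most $\mu$. Apply Theorem~\ref{thm:main} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}\label{ex:two}
Take $\mS=\{-1,1\}$, $P_\ve(x,-x)=\ve/2$ and $\ve_n=n^{-A}$ with $0<A\leq1$. Here $\ec=\vartheta=1$ and $\pi^*$ is uniform. We check in Appendix~\ref{app:two} that
\begin{equation}\label{eq:lower}
\big(\EE\nrm{v_n-\pi^*}^2\big)^{1/2}=\Omega\big(n^{-(1-A)/2}\big).
\end{equation}
So the rate in Theorem~\ref{thm:main} is attained for $1/3\leq A<1$. For $A=1$, the bounded sequence $(v_n)_n$ does not converge to $\pi^*$, even in probability. This failure is well known \cite{Gan90,DS07}.
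\end{example}

\begin{example}
For the coordination game of \cite{Pak08} treated in \cite[Example~2]{BBF26}, the limit kernel has a periodic class and $\ec=\theta=1$. The result of \cite{BBF26} covers $A<1/2$, and its best rate is $n^{-1/4}$ up to logarithms. Theorem~\ref{thm:main} covers $A<1$ and gives the rate $n^{-1/3}$ at $A=1/3$.
\end{example}

\section{Related work on inhomogeneous models}\label{sec:related}

\subsection{Occupation measures}
The closest work is \cite{BBF26}, and we know of no other proof of its main theorem. There, the spectral gap of the additive symmetrization of $P_\ve$ is bounded by the path method of \cite{DS91}. Estimates from \cite{Sal97} turn this into a bound on the pseudo-inverse of $I-P_\ve$, whose variation is handled with a perturbation identity from \cite{BR10}. The error $v_n-\pi^*$ is then split into four sums, one of which requires the strong law for martingales. We keep the idea of using the Poisson equation of $P_{\ve_n}$, and we estimate $\pi_\ve-\pi^*$ from the tree formula as in \cite{BBF26}. The other steps are not needed.

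When all the finite off-diagonal costs equal one, almost sure convergence for $A<1$ is known from \cite{BC18}, after \cite{DS07}; see also \cite[Proposition~1]{BBF26}. An improved condition for models with $P_\ve\to I$ is indicated in \cite[Remark~3]{BBF26}. Occupation times of simulated annealing are studied in \cite{Gan90,HCK06} and, in continuous time, in \cite{Mic98}. Thresholds of the form $A\ec<1$ are familiar in the annealing literature, and we do not claim this form as new.

\subsection{Forests and the Poisson equation}
Proposition~\ref{prop:poisson} is a case of the recurrence for forest matrices of Chebotarev and Agaev \cite[Section~5]{CA02}. The cancellation by which we prove it is that of Khodabandehlou, Maes and Neto\v{c}n\'y \cite{KMN24}, who also apply the formula to low temperature bounds. That the cheapest forests with one and two roots determine the slowest time scale goes back to Wentzell \cite{Wen72}. Proposition~\ref{prop:exchange} is thus what the theory of rare transitions predicts (see \cite{Cat99}), and our contribution to it is the direct proof.

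The stability of invariant distributions under small relative changes of the kernel is due to O'Cinneide \cite{OC93}, and Proposition~\ref{prop:estimates}$(iii)$ applies the same principle. Our second moment computation is a form of the perturbed Lyapunov function method of stochastic approximation \cite{KY03}. The final passage through a subsequence is classical. None of the results cited in this section is assumed below.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview of the proof}
Proposition~\ref{prop:poisson} writes a solution of the Poisson equation as a sum over $\mF$, and Proposition~\ref{prop:exchange} bounds the cost of the forests in $\mF$ from below. It follows that, at time $n$, the solution has size $O(n^{A\ec})$ and moves by $O(n^{A\ec-1})$. These two bounds make the second moment of $\sum_{i\leq n}(\delta_{X_i}-\pi_{\ve_i})$ telescope to $O(n^{1+A\ec})$.

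\subsection{Explicit formula}
Define
\begin{equation}\label{eq:u}
w_\ve(g):=\prod_{e\in g}P_\ve(e),\qquad
Z_\ve:=\sum_{g\in\mG}w_\ve(g),\qquad
u_\ve(x):=\sum_{F\in\mF}\frac{w_\ve(F)}{Z_\ve}\,\delta_{r_F(x)},
\end{equation}
where an empty product equals one.

\begin{proposition}\label{prop:poisson}
For every $x\in\mS$,
\[
u_\ve(x)-P_\ve u_\ve(x)=\delta_x-\pi_\ve,\qquad\text{and}\qquad
\pi_\ve=\sum_{g\in\mG}\frac{w_\ve(g)}{Z_\ve}\,\delta_{r_g},
\]
where $r_g$ is the root of the tree $g$.
\end{proposition}

\begin{proof}
Drop the index $\ve$ and fix $x$. We have
\begin{equation}\label{eq:pairs}
Z\,\big(u(x)-Pu(x)\big)=\sum_{(F,y)}w(F)P(x,y)\,\big(\delta_{r_F(x)}-\delta_{r_F(y)}\big),
\end{equation}
where we keep only the pairs $(F,y)\in\mF\times\mS$ with $P(x,y)>0$ and $r_F(y)\neq r_F(x)$.

Consider first the pairs in which $F$ has an edge $(x,y')$ leaving $x$. Let $F'$ be obtained by replacing this edge with $(x,y)$. The paths of $F$ from $y$ and from $y'$ both avoid $x$, so $F'\in\mF$, $r_{F'}(x)=r_F(y)$ and $r_{F'}(y')=r_F(x)$. Moreover, $w(F')P(x,y')=w(F)P(x,y)$. Thus $(F,y)\mapsto(F',y')$ is an involution that changes the sign of the summand, and these pairs cancel.

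In the remaining pairs $x$ is a root of $F$, and $g=F\cup\{(x,y)\}$ is a tree with root $r_F(y)\neq x$. Each $g\in\mG$ with $r_g\neq x$ arises exactly once, as one sees by deleting its edge leaving $x$. Therefore \eqref{eq:pairs} equals $\sum_{g\in\mG}w(g)(\delta_x-\delta_{r_g})$, the $x$-trees contributing zero. That is,
\[
u(x)-Pu(x)=\delta_x-\sum_{g\in\mG}\frac{w(g)}{Z}\,\delta_{r_g}.
\]
Averaging over $x$ with the weights $\pi(x)$ makes the left side vanish, so the last sum is $\pi$.
\end{proof}

\subsection{Forest cost estimate}
The definition of the energy barrier is used only in the next proof.

\begin{proposition}\label{prop:exchange}
Every $F\in\mF$ satisfies $\co(F)\geq\co_0-\ec$.
\end{proposition}

\begin{proof}
Let $z,z'$ be the roots of $F$, with basins $\mB,\mB'$. A path from $z$ to $z'$ that attains $\Elev(z,z')$ has an edge joining the two basins. Orienting this edge so as to attain the minimum in $W$, we get states $x,y$, one in each basin, such that
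\begin{equation}\label{eq:cut}
V(x)+\co(x,y)\leq\Elev(z,z')\leq\ec+V(z)+V(z').
\end{equation}
Let $H$ be a cheapest $x$-tree with the edge $(x,y)$ added. Exactly one edge of $H$ leaves each state. Following $H$ from any state, one visits $x$ and then $y$, and hence both basins.

Now exchange, between $F$ and $H$, the edges that start in $\mB'$. This produces
\[
g:=F|_{\mB}\cup H|_{\mB'}\qquad\text{and}\qquad g':=H|_{\mB}\cup F|_{\mB'},
\]
where a restriction keeps the edges starting in the indicated set. From any state, $g$ follows $H$ until it is in $\mB$, and then follows $F$ to $z$. So $g$ is a $z$-tree, and likewise $g'$ is a $z'$-tree. The exchange preserves the total cost, whence
\[
2\co_0+V(z)+V(z')\leq\co(g)+\co(g')=\co(F)+\co(H)=\co(F)+\co_0+V(x)+\co(x,y).
\]
Combining this with \eqref{eq:cut} gives the claim.
\end{proof}

\begin{remark}\label{rem:nonneg}
Deleting an edge from a cheapest tree gives $F\in\mF$ with $\co(F)\leq\co_0$. Hence $\ec\geq0$.
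\end{remark}

\subsection{Estimates for the inhomogeneous chain}
From now on the mutation rate is $A$-vanishing and $a:=A\ec$. We write $P_n,\pi_n,w_n,Z_n,u_n$ for the objects above at $\ve=\ve_n$.

\begin{proposition}\label{prop:estimates}
The limit $\pi^*$ exists and, for every $x\in\mS$,
\begin{itemize}\setlength\itemsep{0.4em}
\item[$(i)$] $\nrm{\pi_n-\pi^*}=O(n^{-A\vartheta})$;
\item[$(ii)$] $\nrm{u_n(x)}=O(n^{a})$;
\item[$(iii)$] $\nrm{u_{n+1}(x)-u_n(x)}=O(n^{a-1})$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:Pe}, each $g\in\mG\cup\mF$ has weight
\begin{equation}\label{eq:w}
w_\ve(g)=\ve^{\co(g)}K_g(\ve),
\end{equation}
where $K_g$ is Lipschitz and positive on $[0,1]$, hence bounded away from zero. For $g\in\mG$, the quantity $\ve^{-\co_0}w_\ve(g)$ is therefore $K_g(0)+O(\ve)$ if $\co(g)=\co_0$, and $O(\ve^\theta)$ otherwise. In particular $\ve^{-\co_0}Z_\ve=Z^*+O(\ve^\vartheta)$ for some $Z^*>0$. The formula for $\pi_\ve$ in Proposition~\ref{prop:poisson} now shows that $\pi^*$ exists and that $\pi_\ve=\pi^*+O(\ve^\vartheta)$. With \eqref{eq:schedule}, this gives $(i)$.

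By Proposition~\ref{prop:exchange} and \eqref{eq:schedule}, the coefficients of $u_n$ in \eqref{eq:u} satisfy
\[
\frac{w_n(F)}{Z_n}=O\big(\ve_n^{\co(F)-\co_0}\big)=O\big(\ve_n^{-\ec}\big)=O(n^a),\qquad F\in\mF,
\]
which is $(ii)$. Finally, by \eqref{eq:schedule} and \eqref{eq:w}, passing from $n$ to $n+1$ multiplies each weight $w_n(g)$ by $1+O(1/n)$. The same is then true of $Z_n$, which is a finite sum of positive weights, and hence of $w_n(F)/Z_n$. So each coefficient changes by $O(n^{a-1})$, which is $(iii)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Conclusion}
Set
\[
\xi_n:=\delta_{X_n}-\pi_n,\qquad S_n:=\sum_{i=1}^n\xi_i,\qquad
Y_n:=u_n(X_n),\qquad b_n:=\EE\langle S_n,Y_{n+1}\rangle,
\]
with $S_0=0$ and $b_0=0$. We have the deterministic bounds $\nrm{\xi_n}\leq2$, $\nrm{S_n}\leq2n$ and $\nrm{Y_n}=O(n^a)$, so that $b_n=O(n^{1+a})$. Propositions~\ref{prop:poisson} and~\ref{prop:estimates}$(iii)$ give
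\[
\EE(Y_{n+1}\mid X_1,\ldots,X_n)=P_nu_{n+1}(X_n)=Y_n-\xi_n+O(n^{a-1}).
\]
Take the scalar product with $S_n$, which is a function of $X_1,\ldots,X_n$, and then take expectations. Since $\langle S_n,Y_n\rangle=\langle S_{n-1},Y_n\rangle+O(n^a)$, we obtain
\[
\EE\langle S_n,\xi_n\rangle=b_{n-1}-b_n+O(n^a).
\]
Also, $\nrm{S_n}^2-\nrm{S_{n-1}}^2=2\langle S_n,\xi_n\rangle-\nrm{\xi_n}^2$. Summing over time yields
\begin{equation}\label{eq:second}
\EE\nrm{S_n}^2\leq2\sum_{i=1}^n\EE\langle S_i,\xi_i\rangle=-2b_n+O(n^{1+a})=O(n^{1+a}).
\end{equation}

To prove $(b)$, write
\[
v_n-\pi^*=\frac{S_n}{n}+\frac1n\sum_{i=1}^n(\pi_i-\pi^*).
\]
By \eqref{eq:second}, the first term has $L^2$ norm $O(n^{-(1-a)/2})=O(n^{-\mu})$. The second is $O(n^{-\mu})$ as well, because $\nrm{\pi_i-\pi^*}=O(i^{-\mu})$ by Proposition~\ref{prop:estimates}$(i)$, and $\mu\leq1/2$.

For $(a)$, note that $\mu>0$ since $a<1$. Choose an integer $p$ with $2\mu p>1$ and let $n_j:=j^p$. By $(b)$, the series $\sum_j\nrm{v_{n_j}-\pi^*}^2$ has finite expectation, so $v_{n_j}\to\pi^*$ almost surely. For $n_j\leq n<n_{j+1}$, the measure $v_n$ is a mixture of $v_{n_j}$, with weight $n_j/n$, and of another probability measure. Hence $\nrm{v_n-v_{n_j}}\leq2(1-n_j/n_{j+1})\to0$, and the whole sequence converges. \qed

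\appendix
\section{Proof of Formula (\ref{eq:lower})}\label{app:two}
In Example~\ref{ex:two} we have $\nrm{v_n-\pi^*}^2=\frac{1}{2n^2}\big(\sum_{i\leq n}X_i\big)^2$ and $\EE(X_{l+1}\mid X_1,\ldots,X_l)=(1-l^{-A})X_l$. Consequently
\[
\EE(X_iX_j)=\prod_{l=i}^{j-1}(1-l^{-A})\geq0,\qquad i\leq j.
\]
If $n/2\leq i\leq3n/4$ and $0\leq j-i\leq n^A/4$, then $j\leq n$ and the product is at least $1-(n^A/4)(2/n)^A\geq1/2$. There are $\Omega(n^{1+A})$ such pairs, so $\EE\nrm{v_n-\pi^*}^2=\Omega(n^{A-1})$. \qed

\begin{thebibliography}{99}

\bibitem{BBF26} M.~Bena\"im, M.~Bravo and M.~Faure. On the occupation measure of evolution models with vanishing mutations. arXiv:2602.06829, 2026.

\bibitem{BR10} M.~Bena\"im and O.~Raimond. A class of self-interacting processes with applications to games and reinforced random walks. \emph{SIAM J. Control Optim.}, 48:4707--4730, 2010.

\bibitem{BC18} F.~Bouguet and B.~Cloez. Fluctuations of the empirical measure of freezing Markov chains. \emph{Electron. J. Probab.}, 23, 2018.

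\bibitem{Cat99} O.~Catoni. Simulated annealing algorithms and Markov chains with rare transitions. \emph{S\'eminaire de Probabilit\'es}, 33:69--119, 1999.

\bibitem{CA02} P.~Chebotarev and R.~Agaev. Forest matrices around the Laplacian matrix. \emph{Linear Algebra Appl.}, 356:253--274, 2002.

\bibitem{DS91} P.~Diaconis and D.~Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.}, 1:36--61, 1991.

\bibitem{DS07} Z.~Dietz and S.~Sethuraman. Occupation laws for some time-nonhomogeneous Markov chains. \emph{Electron. J. Probab.}, 12:661--683, 2007.

\bibitem{Ell00} G.~Ellison. Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. \emph{Rev. Econom. Stud.}, 67:17--45, 2000.

\bibitem{Gan90} N.~Gantert. Laws of large numbers for the annealing algorithm. \emph{Stochastic Process. Appl.}, 35:309--313, 1990.

\bibitem{HCK06} J.~Hannig, E.~K.~P.~Chong and S.~R.~Kulkarni. Relative frequencies of generalized simulated annealing. \emph{Math. Oper. Res.}, 31:199--216, 2006.

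\bibitem{KMR93} M.~Kandori, G.~J.~Mailath and R.~Rob. Learning, mutation, and long run equilibria in games. \emph{Econometrica}, 61:29--56, 1993.

\bibitem{KMN24} F.~Khodabandehlou, C.~Maes and K.~Neto\v{c}n\'y. On the Poisson equation for nonreversible Markov jump processes. \emph{J. Math. Phys.}, 65, 2024. arXiv:2310.19219.

\bibitem{KY03} H.~J.~Kushner and G.~G.~Yin. \emph{Stochastic Approximation and Recursive Algorithms and Applications}. Springer, second edition, 2003.

\bibitem{Mic98} L.~Miclo. Sur les temps d'occupations des processus de Markov finis inhomog\`enes \`a basse temp\'erature. \emph{Stochastics Stochastics Rep.}, 63:65--137, 1998.

\bibitem{OC93} C.~A.~O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.}, 65:109--120, 1993.

\bibitem{Pak08} M.~Pak. Stochastic stability and time-dependent mutations. \emph{Games Econom. Behav.}, 64:650--665, 2008.

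\bibitem{Sal97} L.~Saloff-Coste. Lectures on finite Markov chains. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1665, pages 301--413. Springer, 1997.

\bibitem{Wen72} A.~D.~Wentzell. On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\ve^2)\}$. \emph{Soviet Math. Dokl.}, 13:65--68, 1972.

\bibitem{You93} H.~P.~Young. The evolution of conventions. \emph{Econometrica}, 61:57--84, 1993.

\end{thebibliography}

\end{document}
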